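\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\loc}{loc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dsi}{\,\frac{d\sigma}{\sigma}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal parabolic Sobolev--Poincar\'e inequalities]{Optimal self-improvement of parabolic Poincar\'e inequalities for systems with $p$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the parabolic Poincar\'e inequality for weak and very weak solutions to systems with $p$-growth can be improved. For every $1<p<\infty$ and every parabolic cylinder, the decreasing rearrangement of a solution is bounded in terms of an explicit one-dimensional Hardy operator, and this bound is attained up to constants. As applications, we obtain the endpoint Sobolev--Poincar\'e inequality with the optimal Lorentz target, the sharp exponential estimate at the critical exponent and the sharp H\"older exponents above it. No stopping time condition is required.
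\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{eq}
u_t-\dv\mathcal A(z,\na u)=-\dv\bigl(|F|^{p-2}F\bigr)
\end{equation}
in $\Om_T=\Om\times(0,T)$. Here $\Om\subset\RR^n$ is open and bounded, $n\ge1$, $1<p<\infty$, and $u$ takes values in $\RR^N$. The field $\mathcal A$ is a Carath\'eodory function with
\[
|\mathcal A(z,\xi)|\le L|\xi|^{p-1}.
\]
The usual coercivity condition may be added, but it plays no role. Estimates for \eqref{eq} are naturally stated on the cylinders
\[
Q=Q_\rho^\la=B_\rho(x_0)\times(t_0-\la^{2-p}\rho^2,t_0+\la^{2-p}\rho^2),\qquad \rho,\la>0 .
\]
Throughout, we write
\[
g=|\na u|+|F|\quad\text{and}\quad\ka=\max\{1,p-1\}.
\]
The weak formulation of \eqref{eq} makes sense as soon as $g\in L^\ka_{\loc}(\Om_T)$.

Kim and Kinnunen \cite[Theorems 4.1 and 7.2]{KK} showed that the parabolic Poincar\'e inequality for solutions to \eqref{eq} is self-improving. Let $g\in L^q$ with $q\ge\ka$. If $p\ne2$, they assume that $\la\ge1$ and that $(\fint_Qg^q\,dz)^{1/q}$ is comparable to $\la$. For $q<n+p$ they estimate $u-u_Q$ in $L^{q^*}(Q)$ for all
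\[
q^*<\frac{q(n+2)}{n+p-q},
\]
under the restriction $q>\max\{1,n(2-p)/2\}$ when $p<2$. For $q=n+p$ they prove exponential integrability with the power $\frac{n+2}{n+p}$ if $p>2$, the power $\frac{n+2}{n+1}$ if $p=2$, and the power $1$ if $p<2$. For $q>n+p$ they prove a supremum bound.

Our main result describes the size of $u$ for an arbitrary distribution of $g$. For a measurable function $h\ge0$ on $(0,1)$ and $0<V<1$, let
\begin{equation}\label{T}
\begin{split}
\T_\la h(V)&=\int_V^1\Bigl(\la^{\frac{2-p}{n+2}}\si^{\frac1{n+2}}h(\si)^{\frac{n+p}{n+2}}+\si^{\frac1n}h(\si)\Bigr)\dsi\\
&\qquad+\la^{2-p}\int_0^1h(\si)^{p-1}\,d\si .
\end{split}
\end{equation}
By Theorem \ref{upper}, for every solution and every cylinder $Q\Subset\Om_T$ there is a function $h$ such that $h^\ka$ is majorized by $g^\ka$ in the sense of Hardy, Littlewood and P\'olya, and
\[
(u-u_Q)^*(V)\le c\rho\,\T_\la h(V/c).
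\]
By Theorem \ref{lower}, for every $h$ and every $\mathcal A$ there is a solution, with a suitable $F$, for which the majorization and the inequality are both reversed. The problem of self-improvement is thus equivalent to a problem for the operator $\T_\la$.

For $g\in L^q$ this gives the following optimal targets on every cylinder and for every $q\ge\ka$, see Theorem \ref{leb} and Theorem \ref{leb_sharp}.
\begin{itemize}
\item If $n(2-p)/2\le q<n+p$, the target is the Lorentz space
\[
L^{\frac{q(n+2)}{n+p-q},\,\frac{q(n+2)}{n+p}}.
\]
It is strictly contained in the endpoint Lebesgue space.
\item If $q<n(2-p)/2$, the target is $L^{\frac{nq}{n-q},q}$.
\item If $q=n+p$, the target is a space of Brezis--Wainger and Hansson type \cite{BW,Ha}. The optimal exponential power is $\frac{n+2}{n+1}$ for every $p$.
\item If $q>n+p$, then $u$ is H\"older continuous with the exponent $\frac{q-n-p}{q+2-p}$ in space and $\frac{q-n-p}{2q+n(p-2)}$ in time.
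\end{itemize}
The borderline for boundedness is $g\in L^{n+p,\frac{n+p}{n+2}}$, see Theorem \ref{bounded}. Optimality always refers to \eqref{eq} with a general $F$, which is the setting of \cite{KK}. We make no claim of optimality for $F=0$.

Some special cases are known or are within reach of known methods. For $p=2$ and $1<q<n+2$, the endpoint follows from the classical theory of parabolic Riesz potentials. Dietert, Niebel and Zacher \cite{DNZ} used mollification with a nonstandard scaling to prove kinetic Gagliardo--Nirenberg inequalities in which the gradient and the flux lie in different Lebesgue spaces. Their target is a Lebesgue space, both data exponents must exceed one, and the target exponent must exceed both. In the whole space, the case $p=2$, $q=1$ can be deduced from the anisotropic Bourgain--Brezis inequalities of Stolyarov \cite{St}. To our knowledge the two-sided rearrangement estimate is new for every $p$, and so are the optimal targets for $p\ne2$.

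The form of our results is modelled on the elliptic theory, in particular on the reduction principle of Edmunds, Kerman and Pick \cite{EKP} and the oscillation inequalities in \cite{BMR,MMP}. A harmonic mean as the second Lorentz index appears for anisotropic Sobolev spaces in the work of Kolyada \cite{Ko} and Tartar \cite{Ta}. We use Maz'ya's truncation \cite{Ma} in the three-part form of Ledoux \cite{Le}, and we regularize sequences in the spirit of \cite{Ko}.

The main obstacle is that truncations of a solution do not satisfy an equation of the form $u_t=\dv G$. Maximal functions cannot be used in their place, since at $q=\ka$ the gradient or the flux is merely integrable. In Lemma \ref{level} we show that each significant level of $u$ forces either a large gradient near that level or a large flux through a family of concentric spheres. The families that belong to different levels can be made disjoint.

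\section{Preliminaries}

\begin{definition}
Let $|F|\in L^\ka_{\loc}(\Om_T)$. We call $u\in L^\ka_{\loc}(0,T;W^{1,\ka}_{\loc}(\Om;\RR^N))$ a solution to \eqref{eq} if \eqref{eq} holds in the sense of distributions.
\end{definition}

This includes weak and very weak solutions. With $G=\mathcal A(z,\na u)-|F|^{p-2}F$, every solution satisfies
\begin{equation}\label{struct}
u_t=\dv G,\qquad |\na u|\le g,\qquad |G|\le (L+1)g^{p-1}.
\end{equation}
Our upper bounds use only \eqref{struct}.

\begin{remark}\label{converse}
Conversely, let $u\in L^\ka_{\loc}(0,T;W^{1,\ka}_{\loc}(\Om;\RR^N))$ satisfy $u_t=\dv G$ with $|G|^{1/(p-1)}\in L^\ka_{\loc}(\Om_T)$. Define $F$ by $|F|^{p-2}F=\mathcal A(z,\na u)-G$. Then $u$ is a solution to \eqref{eq} and $g\le c(|\na u|+|G|^{1/(p-1)})$ with $c=c(p,L)$. A real-valued $u$ is identified with $(u,0,\dots,0)$.
\end{remark}

Let $B=B_1(0)$, $I=(-1,1)$ and $Q_1=B\times I$. Subscripts denote integral averages, so that $u_I$ is a function of $x$ and $u_B$ is a function of $t$. After composition with $(x,t)\mapsto(x_0+\rho x,t_0+\la^{2-p}\rho^2t)$, the functions $(\la\rho)^{-1}u$, $\la^{1-p}G$ and $\la^{-1}g$ satisfy \eqref{struct} in $Q_1$. Since $\T_\la h=\la\T_1(h/\la)$, we may assume in all proofs that $Q=Q_1$ and $\rho=\la=1$. We write $\T=\T_1$.

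All norms and rearrangements on a cylinder are taken with respect to the normalized Lebesgue measure $\mu$. For $\si>0$, let
\[
f^*(\si)=\inf\{y\ge0:\mu(\{|f|>y\})\le\si\}\quad\text{and}\quad f^{**}(\si)=\frac1\si\int_0^\si f^*(\si')\,d\si'.
\]
The same notation is used for functions on $(0,1)$. We write $f_1\prec f_2$ if $f_1^{**}\le f_2^{**}$, and we set
\[
\|f\|_{m,s}=\Bigl(\int_0^1\bigl(\si^{1/m}f^*(\si)\bigr)^s\dsi\Bigr)^{1/s}.
\]
We recall some standard facts, see \cite{BS}. The map $f\mapsto f^{**}$ is subadditive, and $\int|f|\chi\,d\mu\le Vf^{**}(V)$ whenever $0\le\chi\le1$ and $\int\chi\,d\mu\le V$. The relation $f_1\prec f_2$ implies $\|f_1\|_a\le\|f_2\|_a$ for $a\ge1$. If $K$ is a positive linear operator with norm at most $c$ on $L^1$ and on $L^\infty$, then
\begin{equation}\label{aver}
(K|f|)^a\prec c^a|f|^a\quad\text{for every }a\ge1 .
\end{equation}
Moreover,
\begin{equation}\label{osc1}
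f^{**}(V)=f^{**}(V')+\int_V^{V'}(f^{**}-f^*)(\si)\dsi,\qquad 0<V<V'.
\end{equation}
Since $\si(f^{**}-f^*)(\si)=\int(|f|-f^*(\si))_+\,d\mu$ is nondecreasing, \eqref{osc1} gives
\begin{equation}\label{osc2}
(f^{**}-f^*)(\si)\le2\bigl(f^{**}(\si)-f^{**}(2\si)\bigr).
\end{equation}
Finally, for $f\ge0$ we have the Hardy inequalities
\begin{align}
\int_0^V\bigl(\si^{1/m}f^{**}\bigr)^s\dsi&\le c\int_0^V\bigl(\si^{1/m}f^{*}\bigr)^s\dsi,&& m>1,\ s>0,\label{H1}\\
\int_0^1\Bigl(V^{1/m}\int_V^1f\dsi\Bigr)^s\frac{dV}V&\le c\int_0^1\bigl(\si^{1/m}f\bigr)^s\dsi,&& m>0,\ s\ge1,\label{H2}\\
\int_0^1\Bigl(\frac1{\log(e/V)}\int_V^1f\dsi\Bigr)^s\frac{dV}V&\le c\int_0^1f^s\dsi,&& s>1.\label{H3}
\end{align}

\section{Functions with a time derivative in divergence form}\label{sec_div}

In this section we consider real-valued functions on $Q_1$. We fix $1\le q,r<\infty$ with $\frac{n+1}q+\frac1r>1$ and define
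\begin{equation}\label{ms}
\frac1s=\frac1{n+2}\Bigl(\frac{n+1}q+\frac1r\Bigr)\quad\text{and}\quad\frac1m=\frac1s-\frac1{n+2}.
\end{equation}
Then $1\le s<m<\infty$ and $q<m$. Constants depend only on $n$, $q$ and $r$.

For $(x,t)\in Q_1$ and $0<\ell,\tau\le1$, let
\[
B(x,\ell)=(1-\ell)x+\ell B\quad\text{and}\quad I(t,\tau)=(1-\tau)t+\tau I .
\]
The cylinder $B(x,\ell)\times I(t,\tau)$ contains $(x,t)$, lies in $Q_1$ and has measure $\ell^n\tau$. Fix $\varphi\in C_0^\infty(B)$ with $0\le\varphi\le2/|B|$ and $\int\varphi\,dx=1$, and set
\[
A_\ell f(x,t)=\fint_{B(x,\ell)}f(y,t)\,dy,\qquad S_\ell f(x,t)=\int_Bf((1-\ell)x+\ell y,t)\varphi(y)\,dy .
\]
Then $|S_\ell f|\le2A_\ell|f|$, and $S_1f$ depends only on $t$. The operator $A_\ell$ has norm at most $2^n$ on $L^1$ and on $L^\infty$. For $\ell\le\frac12$ this follows by a change of variables in $x$, and for $\ell>\frac12$ it follows from $A_\ell|f|\le2^n|f|_B$. Integrating $\na f$ along segments gives
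\begin{equation}\label{segment}
\fint_{B(x,\ell)}|f(y,t)-f(x,t)|\,dy\le2\int_0^\ell A_\xi|\na f|(x,t)\,d\xi
\end{equation}
almost everywhere, for every $f\in L^1(I;W^{1,1}(B))$.

\begin{lemma}\label{level}
Assume that $w\in L^q(I;W^{1,q}(B))$ and $G\in L^r(Q_1;\RR^n)$ satisfy $w_t=\dv G$ and $w_I=0$. Then, for $0<V\le1$,
\begin{align*}
\int_0^V\bigl(\si^{1/m}w^{**}(\si)\bigr)^s\dsi&\le c\bigl(V^{1/m}w^{**}(V)\bigr)^s\\
&\qquad+c\int_0^V\bigl((w^*)^q+(|\na w|^*)^q+(G^*)^r\bigr)\,d\si .
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $w$ and $G$ are smooth on $\overline{Q_1}$. Indeed, we can dilate, mollify and subtract the time average. The right-hand side converges under this approximation, and Fatou's lemma applies on the left. We may also assume that $w\not\equiv0$.

Let $M=w^{**}(V)$. For integers $k\ge0$, set
\[
y_k=2^kM,\qquad\mu_k=\mu(\{|w|>y_k\}),\qquad a_k=y_k\mu_k^{1/m}.
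\]
Then $\mu_0\le V$, and $a_k=0$ for large $k$. By \eqref{H1}, the left-hand side of the claim is at most $c(V^{1/m}M)^s+c\sum_ka_k^s$.

Fix $\delta>0$ such that $\epsilon=m(1-\delta)-1>0$ and $\epsilon'=m-q-\delta(m-s)>0$. We call $k$ good if $a_k>0$ and
\[
a_i\le2^{\delta|i-k|}a_k\quad\text{for every }i\ge0 .
\]
If $a_j>0$, then an index $k$ that maximizes $2^{-\delta|k-j|}a_k$ is good, and $a_j\le2^{-\delta|k-j|}a_k$. Hence $\sum_ja_j^s\le c\sum_{k\text{ good}}a_k^s$. Since $a_k\le8V^{1/m}M$ for $k\le3$, it suffices to estimate the sum over good $k\ge4$.

For such $k$ we have $\mu_i\le2^{m\delta|i-k|-m(i-k)}\mu_k$ for all $i\ge0$. It follows that $\mu_{k-2}\le c\mu_k$, that
\begin{equation}\label{tail}
\int(|w|-y_{k+j})_+\,d\mu\le\sum_{i\ge k+j}y_i\mu_i\le c2^{-\epsilon j}y_k\mu_k\quad\text{for }j\ge-4,
\end{equation}
and that
\begin{equation}\label{summu}
\sum_{k\text{ good}}\mu_k\le2V .
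\end{equation}
Define $\ell_k>0$ by the first of the identities
\begin{equation}\label{ellk}
a_k^s=(y_k/\ell_k)^q\mu_k=\bigl(y_k\ell_k^{n+1}\bigr)^r\mu_k^{1-r}.
\end{equation}
The second identity then follows from \eqref{ms}. Since $\ell_k^q=y_k^{q-m}a_k^{m-s}$, we have
\begin{equation}\label{lac}
\ell_{k'}\le2^{-\epsilon'(k'-k)/q}\ell_k\quad\text{for good }k<k'.
\end{equation}

By \eqref{tail}, there is an integer $j_0=j_0(n,q,r)\ge1$ such that
\[
2^n\int(|w|-y_{k+j_0})_+\,d\mu\le2^{-n-3}y_k\mu_k .
\]
For a given $k$, write $w=w_1+w_2+w_3$, where $w_1$ is the truncation of $w$ at the heights $\pm y_{k-2}$ and $w_1+w_2$ is the truncation at $\pm y_{k+j_0}$. If $\ell_k\le1$, let
\[
\omega_k(x,t)=\fint_{B(x,\ell_k)}\bigl(|w_2(y,t)-w_2(x,t)|+|w_3(y,t)|\bigr)\,dy .
\]
We divide the good indices $k\ge4$ into three groups.

\textit{Case~1}: $\ell_k>1$. By \eqref{ellk}, the sum of $a_k^s$ over these indices is at most
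\[
\sum_{k\ge0}y_k^q\mu_k\le c\int_{\{|w|>M\}}|w|^q\,d\mu\le c\int_0^V(w^*)^q\,d\si .
\]

\textit{Case~2}: $\ell_k\le1$ and $\omega_k>2^{-n-2}y_k$ everywhere in $\{|w|>y_k\}$. Let $E_k=\{y_{k-2}<|w|<y_{k+j_0}\}$. By \eqref{segment} and the choice of $j_0$,
\[
2^{-n-2}y_k\mu_k\le\int\omega_k\,d\mu\le c\ell_k\int_{E_k}|\na w|\,d\mu+2^{-n-3}y_k\mu_k .
\]
Since $\mu(E_k)\le c\mu_k$, H\"older's inequality and \eqref{ellk} give $a_k^s\le c\int_{E_k}|\na w|^q\,d\mu$. The sets $E_k$ have bounded overlap and lie in $\{|w|>M\}$. Thus these indices contribute at most $c\int_0^V(|\na w|^*)^q\,d\si$.

\textit{Case~3}: $\ell_k\le1$ and there is a point $(x_k,t_k)$ at which $|w|>y_k$ and $\omega_k\le2^{-n-2}y_k$. Let $B^k=B(x_k,\ell_k)$. For $\ell_k/2<\xi<\ell_k$, let $D_\xi$ be the ball of radius $\xi$ concentric with $B^k$. Since $|w_2(x_k,t_k)|\ge\frac34y_k$ and $|w_1|\le\frac14y_k$, we have
\[
|w_{D_\xi}(t_k)|\ge\tfrac34y_k-2^n\omega_k(x_k,t_k)-\tfrac14y_k\ge\tfrac14y_k .
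\]
Let $\tau_k=\min\{1,K\mu_k\ell_k^{-n}\}$ and $J_k=I(t_k,\tau_k)$, with $K\ge1$ to be chosen. If $\tau_k=1$, then $w_{D_\xi\times J_k}=0$, because $w_I=0$. If $\tau_k<1$, then \eqref{tail} gives
\[
|w_{D_\xi\times J_k}|\le y_{k-4}+\frac{2^n}{K\mu_k}\int(|w|-y_{k-4})_+\,d\mu\le\tfrac18y_k
\]
for a large enough $K=K(n,q,r)$. In both cases $t\mapsto w_{D_\xi}(t)$ varies by at least $y_k/8$ on $J_k$. By the equation and the divergence theorem,
\begin{equation}\label{flux}
\int_{J_k}\int_{\partial D_\xi}|G|\,d\mathcal H^{n-1}\,dt\ge\tfrac18y_k|D_\xi|\ge c^{-1}y_k\ell_k^n
\end{equation}
for every $\xi\in(\ell_k/2,\ell_k)$.

By \eqref{lac}, the indices of Case~3 can be split into at most $c$ classes such that $\sum_{k'>k}\ell_{k'}\le\ell_k/8$ within each class. Fix a class. The radii $\xi$ for which $\partial D_\xi$ meets $B^{k'}$ lie in an interval of length $2\ell_{k'}$. Hence the set of those $\xi\in(\ell_k/2,\ell_k)$ for which $\partial D_\xi$ meets no $B^{k'}$ with $k'>k$ in the class has measure at least $\ell_k/4$. Let $\Sigma_k$ be the union of the sets $\partial D_\xi\times J_k$ over these radii.

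The sets $\Sigma_k\subset B^k\times J_k$ in one class are pairwise disjoint, and $\mu(\Sigma_k)\le K\mu_k$. Integrating \eqref{flux} in $\xi$ gives $\int_{\Sigma_k}|G|\,d\mu\ge c^{-1}y_k\ell_k^{n+1}$. By H\"older's inequality and \eqref{ellk},
\[
a_k^s\le c\int_{\Sigma_k}|G|^r\,d\mu .
\]
By \eqref{summu}, the union of the sets $\Sigma_k$ has measure at most $2KV$. Each class therefore contributes at most $c\int_0^{2KV}(G^*)^r\,d\si\le c\int_0^V(G^*)^r\,d\si$, and the lemma follows.
\end{proof}

The next result is a parabolic counterpart of the integrated oscillation inequality in \cite{MMP}.

\begin{lemma}\label{oscillation}
Assume that $v\in L^q(I;W^{1,q}(B))$ and $G\in L^r(Q_1;\RR^n)$ satisfy $v_t=\dv G$, $v_I=0$ and $S_1v=0$. Let
\[
f(\si)=\si^{-\frac1{n+2}}(v^{**}-v^*)(\si),\qquad0<\si<1 .
\]
Then $f^s\prec c(|\na v|^q+|G|^r)$.
\end{lemma}

\begin{proof}
Fix $0<V<1$ and let $\La=(|\na v|^q+|G|^r)^{**}(V)$. If $\La=0$, then $v=0$, so assume that $\La>0$. Set $M=V^{1/(n+2)}\La^{1/s}$, so that $(V^{1/m}M)^s=V\La$. Let $\ell=M\La^{-1/q}$ if this number is at most $\frac12$, and let $\ell=1$ otherwise. Define $w=v-S_\ell v$.

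Then $w_I=0$. If $\ell=1$, then $w=v$, and we put $G'=G$. If $\ell\le\frac12$, then $\na w=\na v-(1-\ell)S_\ell\na v$, and we put $G'=G-(1-\ell)^{-1}S_\ell G$. In both cases $w_t=\dv G'$. By \eqref{segment} and \eqref{aver},
\[
|w|^q\prec c\ell^q|\na v|^q,\qquad|\na w|^q\prec c|\na v|^q,\qquad|G'|^r\prec c|G|^r .
\]
In particular, $w^{**}(V)\le c\ell\La^{1/q}\le cM$. Lemma \ref{level} gives
\begin{equation}\label{west}
\int_0^V\bigl(\si^{1/m}w^{**}(\si)\bigr)^s\dsi\le cV\La .
\end{equation}

We claim that
\begin{equation}\label{Sest}
\|S_\ell v\|_\infty\le v^{**}(2V)+cM .
\end{equation}
This is trivial if $\ell=1$, so let $\ell\le\frac12$. Fix $(x,t)\in Q_1$, and let $\tau=\min\{1,4V\ell^{-n}\}$ and $J=I(t,\tau)$. By the equation, $S_\ell v(x,\cdot)$ is absolutely continuous and $|\partial_tS_\ell v|\le c\ell^{-1}A_\ell|G|$. Its oscillation on $J$ is therefore at most
\[
c\ell^{-n-1}\int_{B(x,\ell)\times J}|G|\,d\mu\le c\ell^{-n-1}V\La^{1/r}=cM,
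\]
where the equality follows from \eqref{ms}. If $\tau=1$, its average over $J$ is zero. If $\tau<1$, this average equals $\int v\chi\,d\mu$, where $\int\chi\,d\mu=1$ and $0\le\chi\le2/(\ell^n\tau)=1/(2V)$. Its modulus is then at most $v^{**}(2V)$. This proves \eqref{Sest}.

For $0<\si\le V$, the estimates \eqref{osc2} and \eqref{Sest} give
\[
(v^{**}-v^*)(\si)\le2\bigl(v^{**}(\si)-v^{**}(2V)\bigr)\le2w^{**}(\si)+cM .
\]
Taking $\si=V$ shows that $f(V)^s\le c\La$. Since $\La$ is a nonincreasing function of $V$, it follows that $f^s\le c\La$ on $[V,1)$. Moreover, \eqref{west} gives
\[
\int_0^Vf^s\,d\si=\int_0^V\bigl(\si^{1/m}(v^{**}-v^*)(\si)\bigr)^s\dsi\le cV\La .
\]
Hence $\int_Ef^s\,d\si\le cV\La$ for every set $E\subset(0,1)$ of measure $V$, as required.
\end{proof}

\section{Self-improving properties of systems with $p$-growth}

We can now prove the rearrangement estimate. The parameter $\la$ is not coupled to the solution in any way.

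\begin{theorem}\label{upper}
Let $1<p<\infty$, let $u$ be a solution to \eqref{eq} and let $Q=Q_\rho^\la\Subset\Om_T$. Then there is a measurable function $h\ge0$ on $(0,1)$ such that $h^\ka\prec g^\ka$, where $g$ is restricted to $Q$, and
\begin{equation}\label{main}
(u-u_Q)^*(V)\le c\rho\,\T_\la h(V/c)
\end{equation}
for every $0<V<1$, with $c=c(n,N,p,L)\ge1$.
\end{theorem}

\begin{proof}
The operator $\T$ is monotone in $h$, and multiplying $h$ by a constant changes $\T h$ by a bounded factor. Also $(f_1+f_2)^*(2V)\le f_1^*(V)+f_2^*(V)$. It is therefore enough to write $u-u_Q$ as a sum of boundedly many functions, each of which satisfies \eqref{main} with its own $h$, where $h^\ka\prec cg^\ka$. We then take the maximum of these functions $h$ and divide by a constant. In particular, we may treat the components of $u$ separately.

Let $\Gamma=\|g\|_\ka$. The constant function $h=\Gamma$ is admissible, and $\T h(V)\ge c^{-1}(\Gamma+\Gamma^{p-1})$ for $V\le\frac12$. Thus terms bounded by $c(\Gamma+\Gamma^{p-1})$ are harmless.

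Let $b(t)=S_1u$ and decompose
\[
u-u_Q=(b-b_I)+v+(u_I-u_Q),\qquad v=u-u_I-b+b_I .
\]
By \eqref{struct}, we have $b'=-\int_BG\cdot\na\varphi\,dx$. Hence $|b'|\le c|G|_B$ and $|b-b_I|\le c\Gamma^{p-1}$.

The function $v$ satisfies $v_I=0$, $S_1v=0$, $\na v=\na u-(\na u)_I$ and $v_t=\dv G'$ with $G'=G-b'x/n$. We apply Section \ref{sec_div} with $q=\ka$ and $r=\ka/(p-1)$. This is allowed, since $r\ge1$ and
\[
\frac{n+1}q+\frac1r=\frac{n+p}\ka>1 .
\]
Here $s=\ka(n+2)/(n+p)$. By \eqref{struct} and \eqref{aver}, we have $|\na v|^q+|G'|^r\prec cg^\ka$. With $f$ as in Lemma \ref{oscillation}, let $h=f^{(n+2)/(n+p)}$. Then $h^\ka=f^s\prec cg^\ka$, and \eqref{osc1} gives
\[
v^*(V)\le v^{**}(V)=\|v\|_1+\int_V^1\si^{\frac1{n+2}}h^{\frac{n+p}{n+2}}\dsi .
\]
Since $S_1v=0$, \eqref{segment} gives $\|v\|_1\le c\Gamma$. This settles the term $v$.

The last term is handled by the classical truncation argument. Let $a$ be a median of $u_I$ on $B$. Then $|a-u_Q|\le c\Gamma$ by the Poincar\'e inequality. Let $w$ be either of the functions $(u_I-a)_\pm$. It vanishes on at least half of $B$, and $|\na w|^\ka\prec g^\ka$. For $k\ge1$, let $V_k=2^{-k}$ and
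\[
E_k=\{w^*(V_k)<w<w^*(V_{k+1})\},\qquad h_k=\frac1{V_k}\int_{E_k}|\na w|\,d\mu .
\]
The Sobolev--Poincar\'e inequality in $B$, applied to the truncation of $w$ between these two levels, gives
\[
w^*(V_{k+1})-w^*(V_k)\le cV_k^{1/n}h_k .
\]
Let $h=h_k$ on $[V_{k+1},V_k)$ and $h=0$ on $[\frac12,1)$. Since $w^*(\frac12)=0$, summation gives $w^*(V)\le c\int_{V/2}^1\si^{1/n-1}h\,d\si$. The sets $E_k$ are disjoint and $\mu(E_k)\le V_k$. By Jensen's inequality, for every measurable $E\subset(0,1)$,
\[
\int_Eh^\ka\,d\si\le\int|\na w|^\ka\chi\,d\mu,\qquad\chi=\sum_k\frac{|E\cap[V_{k+1},V_k)|}{V_k}1_{E_k}.
\]
Here $0\le\chi\le1$ and $\int\chi\,d\mu\le|E|$. Thus $h^\ka\prec|\na w|^\ka\prec g^\ka$, which finishes the proof.
\end{proof}

\section{Optimality for systems with $p$-growth}

The following converse holds for every $\mathcal A$, in particular for the $p$-Laplace system.

\begin{theorem}\label{lower}
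Let $1<p<\infty$ and $Q=Q_\rho^\la\Subset\Om_T$, and let $0\le h\in L^\ka(0,1)$. Then there are $F$ and a solution $u$ to \eqref{eq} such that $g^\ka\prec h^\ka$, where $g$ is restricted to $Q$, and
\[
(u-u_Q)^*(V/c)\ge c^{-1}\rho\,\T_\la h(V)
\]
for every $0<V<1$, with $c=c(n,p,L)\ge1$.
\end{theorem}

\begin{proof}
We may assume that $\Gamma=\|h\|_\ka>0$. It suffices to achieve $g^\ka\prec ch^\ka$, since we can then apply the result to a small multiple of $h$.

We first regularize $h$. Let $\gamma=\ka-\frac12$, so that $(p-2)_+<\gamma<\ka$. Define $0<\epsilon<1$ by $\epsilon^{1-(p-2)_+/\gamma}=4^{-(n+2)}$. For $k\ge0$, let $V_k=\epsilon^k$ and
\[
h_k=\Bigl(\frac1{V_k}\int_{V_{k+1}}^{V_k}h^\ka\,d\si\Bigr)^{1/\ka},\qquad\La_k=\sup_{i\ge0}h_i\min\bigl\{1,(V_i/V_k)^{1/\gamma}\bigr\}.
\]
Then $h_k\le\La_k\le\La_{k+1}\le\epsilon^{-1/\gamma}\La_k$. Since $\sum_kV_k\min\{1,(V_i/V_k)^{\ka/\gamma}\}\le cV_i$, we have
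\begin{equation}\label{Latail}
\sum_{k\ge j}V_k\La_k^\ka\le cV_j\sup_{i<j}h_i^\ka+c\sum_{i\ge j}V_ih_i^\ka\le cV_j(h^\ka)^{**}(V_j)
\end{equation}
for every $j\ge0$. Set
\[
\ell_k=(V_k\La_k^{p-2})^{\frac1{n+2}},\quad\tau_k=\La_k^{2-p}\ell_k^2,\quad d_k=\ell_k\La_k,\quad e_k=V_k^{1/n}\La_k .
\]
Then $\ell_k^n\tau_k=V_k$, $\ell_{k+1}\le\ell_k/4$ and $V_{k+1}^{1/n}\le V_k^{1/n}/4$.

Let $\mathcal K=\{k:\ell_k\le1\text{ and }\tau_k\le1\}$. If $\tau_k>1$, then $d_k\le e_k$. If $\ell_k>1$, then $d_k=V_k\La_k^{p-1}\ell_k^{-n-1}\le V_k\La_k^{p-1}$, and $\sum_kV_k\La_k^{p-1}\le c\Gamma^{p-1}$ by \eqref{Latail}. Note that $d_k=V_k^{1/(n+2)}\La_k^{(n+p)/(n+2)}$ and $\frac{n+p}{n+2}\le\ka$. For $V_{j+1}\le V<V_j$, H\"older's inequality therefore gives
\begin{equation}\label{Tdisc}
\T h(V)\le c\Bigl(\sum_{k\in\mathcal K,\,k\le j}d_k+\sum_{k\le j}e_k+\Gamma^{p-1}\Bigr).
\end{equation}

Next we construct $u$. Choose $\Phi\in C_0^\infty(B;\RR^n)$ with $\Phi(x)=x/n$ in $\frac12B$, and let $\psi=\dv\Phi$. Choose nonnegative $\eta\in C_0^\infty(B)$ and $\zeta\in C_0^\infty(I)$ that equal $1$ in $\frac12B$ and in $\frac12I$, respectively. Fix $x_*$ with $|x_*|=\frac12$. Let $u=u_1+u_2+u_3$, where
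\begin{gather*}
u_1=\sum_{k\in\mathcal K}d_k\,\psi\Bigl(\frac{4x}{\ell_k}\Bigr)\zeta\Bigl(\frac{4t}{\tau_k}\Bigr),\qquad u_2=\sum_{k\ge0}e_k\,\eta\Bigl(\frac{4(x-x_*)}{V_k^{1/n}}\Bigr),\\
u_3=\Gamma^{p-1}\zeta(8t-6).
\end{gather*}
Then $u_t=\dv G$ in $\RR^{n+1}$, where
\[
G=\sum_{k\in\mathcal K}\La_k^{p-1}\Phi\Bigl(\frac{4x}{\ell_k}\Bigr)\zeta'\Bigl(\frac{4t}{\tau_k}\Bigr)+\frac xn\,\partial_tu_3 .
\]
By \eqref{Latail}, the series for $u$, $\na u$ and $G$ converge in $L^1_{\loc}$.

Let $C_k\subset Q_1$ be the union of the supports in $Q_1$ of the terms with index $k$, so that $\mu(C_k)\le V_k$. The gradients of the terms in each series have disjoint supports. Moreover, $|\Phi(4x/\ell_k)|\le c|x|/\ell_k$, and the sum of $|x|/\ell_k$ over those $k$ for which $\ell_k>|x|$ is at most $2$. Consequently,
\[
|\na u|+|G|^{\frac1{p-1}}\le c\sup_k\La_k1_{C_k}+c\Gamma\quad\text{in }Q_1 .
\]
The integral of $\sup_k\La_k^\ka1_{C_k}$ over a set of measure $V_j$ is at most $\sum_{k\ge j}V_k\La_k^\ka$. By \eqref{Latail} and Remark \ref{converse}, $u$ is a solution to \eqref{eq} for a suitable $F$, and $g^\ka\prec ch^\ka$.

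It remains to bound $u$ from below. Let $j\in\mathcal K$. The set
\[
\{\ell_j/16<|x|<\ell_j/8,\ |t|<\tau_j/8\}
\]
has measure at least $V_j/c$. In this set the terms of $u_1$ with $k>j$ vanish, those with $k\le j$ are nonnegative, and those with $k\le j$ and $\tau_k\ge\tau_j$ equal $d_k$. If $k<j$ and $\tau_k<\tau_j$, then necessarily $p<2$. Since $\tau_k=d_k^{2-p}\ell_k^p$, in that case $d_k\le4^{-(j-k)p/(2-p)}d_j$. As $u_2,u_3\ge0$, we conclude that
\[
u\ge c^{-1}\sum_{k\in\mathcal K,\,k\le j}d_k
\]
in this set. If $j\notin\mathcal K$, we use the largest element of $\mathcal K$ below $j$, if there is one, and obtain the same bound in a set of measure at least $V_j/c$.

Similarly, $u\ge\sum_{k\le j}e_k$ where $|x-x_*|<V_j^{1/n}/8$, and $u\ge\Gamma^{p-1}$ where $|t-\frac34|<\frac1{16}$. By \eqref{Tdisc}, we obtain $u^*(V/c)\ge c^{-1}\T h(V)$ for $0<V<1$.

Finally, $\mu(\{u\ne0\})\le\frac1{16}+\frac14+\frac18<\frac12$. For $\si<\frac12$ this gives $|u_Q|\le(u-u_Q)^*(\si)$, and hence $u^*(\si)\le2(u-u_Q)^*(\si)$. The theorem follows.
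\end{proof}

\begin{remark}
Let $X\subset L^\ka(0,1)$ be a class of nonnegative functions such that $h\in X$ and $h_1^\ka\prec h^\ka$ imply $h_1\in X$. Let $Y$ be a rearrangement invariant Banach function space on $(0,1)$. Dilations are bounded on $Y$. Thus, by Theorem \ref{upper} and Theorem \ref{lower}, the implication
\[
g^*\in X\quad\Longrightarrow\quad(u-u_Q)^*\in Y
\]
holds for all $F$ and all solutions if and only if $\T_\la$ maps $X$ into $Y$.
\end{remark}

\section{Sobolev--Poincar\'e inequalities for systems with $p$-growth}

We now specialize to Lebesgue data.

\begin{theorem}\label{leb}
Let $1<p<\infty$ and $\ka\le q<\infty$. Let $u$ be a solution to \eqref{eq} and let $Q=Q_\rho^\la\Subset\Om_T$. Assume that $g\in L^q(Q)$ and set
\[
\Gamma=\Bigl(\fint_Qg^q\,dz\Bigr)^{1/q},\qquad R=\rho\bigl(\Gamma+\la^{2-p}\Gamma^{p-1}\bigr).
\]
The following estimates hold with $c=c(n,N,p,q,L)$.
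\begin{itemize}
\item[(i)] If $\frac{n(2-p)}2\le q<n+p$, then
\[
\|u-u_Q\|_{m,s}\le cR\quad\text{with}\quad m=\frac{q(n+2)}{n+p-q},\quad s=\frac{q(n+2)}{n+p}.
\]
\item[(ii)] If $q<\frac{n(2-p)}2$, then $\|u-u_Q\|_{\frac{nq}{n-q},q}\le cR$.
\item[(iii)] If $q=n+p$, then
\[
\Bigl(\int_0^1\Bigl(\frac{(u-u_Q)^*(\si)}{\log(e/\si)}\Bigr)^{n+2}\dsi\Bigr)^{\frac1{n+2}}\le cR
\]
and, if $R>0$,
\[
\fint_Q\exp\Bigl(\Bigl(\frac{|u-u_Q|}{cR}\Bigr)^{\frac{n+2}{n+1}}\Bigr)dz\le4 .
\]
\item[(iv)] If $q>n+p$, then $u$ has a representative such that
\[
|u(x,t)-u(x',t')|\le cR\Bigl(\Bigl(\frac{|x-x'|}\rho\Bigr)^\alpha+\Bigl(\frac{|t-t'|}{\la^{2-p}\rho^2}\Bigr)^\beta\Bigr)
\]
for all $(x,t),(x',t')\in Q$, where
\[
\alpha=\frac{q-n-p}{q+2-p}\quad\text{and}\quad\beta=\frac{q-n-p}{2q+n(p-2)}.
\]
\end{itemize}
\end{theorem}

If $\Gamma$ is comparable to $\la$, or if $p=2$, then $R$ is comparable to $\rho\Gamma$. Since $s<m$ in (i), the estimates of \cite[Theorems 4.1 and 7.2]{KK} follow, now with the endpoint exponent included.

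\begin{proof}
Let $h$ be given by Theorem \ref{upper}. Then $\|h\|_q\le\Gamma$, and $\T h\le T_1+T_2+\Gamma^{p-1}$ with
\[
T_1(V)=\int_V^1\si^{\frac1{n+2}}h^{\frac{n+p}{n+2}}\dsi\quad\text{and}\quad T_2(V)=\int_V^1\si^{\frac1n}h\dsi .
\]
By Young's inequality, $\Gamma^{(n+p)/(n+2)}\le\Gamma+\Gamma^{p-1}=R$.

If $q<n+p$, then \eqref{H2} gives $\|T_1\|_{m,s}\le c\Gamma^{(n+p)/(n+2)}$, with $m$ and $s$ as in (i). If $q<n$, then \eqref{H2} gives $\|T_2\|_{nq/(n-q),q}\le c\Gamma$. By H\"older's inequality, $T_2(V)\le\Gamma\log(e/V)$ if $q=n$, and $T_2\le c\Gamma$ if $q>n$. For $q<n$ we have
\[
\frac1m-\frac{n-q}{nq}=\frac{2q-n(2-p)}{nq(n+2)}.
\]
If this vanishes, then $p<2$ and hence $s>q$. Thus (i) and (ii) follow from the inclusions between Lorentz spaces on $(0,1)$.

If $q=n+p$, then \eqref{H3} with the exponent $n+2$ gives the first estimate in (iii). H\"older's inequality gives $T_1(V)\le R\log(1/V)^{(n+1)/(n+2)}$. Therefore $(u-u_Q)^*(V)\le cR\log(e/V)^{(n+1)/(n+2)}$, which implies the second estimate.

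If $q>n+p$, then $T_1\le cR$ by H\"older's inequality, and so
\begin{equation}\label{sup}
\|u-u_Q\|_\infty\le cR .
\end{equation}
By scaling, \eqref{sup} holds on every subcylinder, with the corresponding value of $R$. For $0<\delta\le1$, let $\ell=\delta^{1/\alpha}$, $\tau=\delta^{1/\beta}$ and $\la'=\delta/\ell$. A direct computation gives
\begin{equation}\label{holder_geom}
\tau=(\la')^{2-p}\ell^2\quad\text{and}\quad\ell^n\tau=(\la')^{-q}.
\end{equation}
Hence $P=B(x,\ell)\times I(t,\tau)$ is a cylinder of the form $Q_\ell^{\la'}$, and $(\fint_Pg^q\,dz)^{1/q}\le\la'\Gamma$. By \eqref{sup}, the essential oscillation of $u$ in $P$ is at most $c\ell\la'(\Gamma+\Gamma^{p-1})=c\delta R$. Given two distinct Lebesgue points of $u$, take $\delta=\min\{1,|x-x'|^\alpha+|t-t'|^\beta\}$. The cylinders $P$ attached to the two points are open and intersect. This proves (iv).
\end{proof}

\begin{theorem}\label{leb_sharp}
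Let $p$, $q$ and $Q$ be as in Theorem \ref{leb}. In each of the cases (i)--(iii), let $f\ge0$ be a nonincreasing function on $(0,1)$ for which the left-hand side of the first estimate is finite, with $f$ in place of $(u-u_Q)^*$. Then there are $F$ and a solution $u$ with $g\in L^q(Q)$ such that $(u-u_Q)^*\ge f$ near the origin. In (iii) the power $\frac{n+2}{n+1}$ cannot be increased, and in (iv) neither $\alpha$ nor $\beta$ can be increased.
\end{theorem}

\begin{proof}
The assumption on $f$ is invariant under dilations and multiplication by constants. By Theorem \ref{lower}, it suffices to find $h\in L^q(0,1)$ with $\T h\ge f/2$ near the origin. In the three cases, define $h$ by
\[
\si^{\frac1{n+2}}h^{\frac{n+p}{n+2}}=f(\si/2),\qquad\si^{\frac1n}h=f(\si/2),\qquad\si^{\frac1{n+2}}h^{\frac{n+p}{n+2}}=\frac{f(\si^2)}{\log(e/\si)},
\]
respectively. The assumption on $f$ gives $h\in L^q(0,1)$. The lower bound follows by integrating over $(V,2V)$ in the first two cases and over $(V,\sqrt V)$ in the third. In (iii) we may take $f(\si)=\log(e/\si)^a$ for any $0<a<\frac{n+1}{n+2}$, which rules out every larger exponential power.

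For (iv), let $\delta_k=2^{-k}$ and let $\ell_k$, $\tau_k$ and $\la_k'$ correspond to $\delta_k$ as in \eqref{holder_geom}. For a large $k_0$, choose disjoint balls $B_{\ell_k}(x_k)\subset B$, $k\ge k_0$. With $\psi$ and $\zeta$ as in the proof of Theorem \ref{lower}, set
\[
u=\sum_{k\ge k_0}\frac{\delta_k}k\,\psi\Bigl(\frac{x-x_k}{\ell_k}\Bigr)\zeta\Bigl(\frac t{\tau_k}\Bigr).
\]
As before, $u_t=\dv G$, where $G$ is supported in the cylinders $B_{\ell_k}(x_k)\times(-\tau_k,\tau_k)$. The $k$th cylinder has measure $(\la_k')^{-q}$, and there $|\na u|\le c\la_k'/k$ and $|G|\le c(\la_k')^{p-1}/k$. Since $q>\ka$, Remark \ref{converse} shows that $u$ is a solution with $g\in L^q(Q)$. On the other hand, $u$ changes by $\delta_k/k$ over the distance $\delta_k^{1/\alpha}$ in space and over the distance $\delta_k^{1/\beta}$ in time.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 7.8]{KK} relies on the square integrability of very weak solutions. Theorem \ref{leb} and Theorem \ref{leb_sharp} give the exact range for this property. For $q\ge\ka$, all solutions with $g\in L^q(Q)$ belong to $L^2(Q;\RR^N)$ if and only if
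\[
q\ge\max\Bigl\{\frac{2(n+p)}{n+4},\frac{2n}{n+2}\Bigr\}.
\]
\end{remark}

Our last application identifies the borderline between (iii) and (iv).

\begin{theorem}\label{bounded}
Let $1<p<\infty$ and $Q=Q_\rho^\la\Subset\Om_T$, and let $0\le h\in L^\ka(0,1)$ be nonincreasing. All solutions to \eqref{eq} with $g^\ka\prec h^\ka$ in $Q$ are essentially bounded in $Q$ if and only if $h\in L^{n+p,\frac{n+p}{n+2}}(0,1)$.
\end{theorem}

\begin{proof}
Let $b=\frac{n+p}{n+2}$. Then $\|h\|_{n+p,b}^b=\int_0^1\si^{1/(n+2)-1}h^b\,d\si$, so necessity follows from Theorem \ref{lower}.

Conversely, assume that $h\in L^{n+p,b}$ and $h_1^\ka\prec h^\ka$. By \eqref{H1}, applied to $h^\ka$ with the exponents $(n+p)/\ka>1$ and $b/\ka$, we have $h_1\in L^{n+p,b}$. The Hardy--Littlewood rearrangement inequality gives $\int_0^1\si^{1/(n+2)-1}h_1^b\,d\si<\infty$. The other two terms in \eqref{T} are bounded, since $h_1\in L^q$ for every $q<n+p$. Thus $\T h_1$ is bounded, and Theorem \ref{upper} applies.
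\end{proof}

In particular, the condition $g\in L^{n+p,1}(Q)$ implies boundedness if and only if $p\ge2$.

\end{document}
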